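# On the unstable directions of mean-field free energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Ising antiferromagnet, the free energy of the usual mean-field Hamiltonian has a saddle point at the physical solution. We show that no other mean-field Hamiltonian valid in all external fields removes this saddle. For general many-body interactions among classical or quantum spins, we determine the least possible number of spurious unstable directions and construct a Hamiltonian that attains it. For pair interactions this number counts the repulsive modes. In general it is a topological quantity, which can reach half the dimension of the order parameter even when no state has more than one repulsive mode. We also determine the least number of maximized fields in a min–max principle.

---

A mean-field calculation replaces an interacting system by a family of solvable ones and then selects one member of the family. It is tempting to select the member of lowest free energy. Agra, van Wijland and Trizac [1] showed that this fails for the Ising antiferromagnet: with the Hamiltonian obtained by neglecting fluctuations, the Néel state is a saddle point. They attributed the failure to the order parameter having several components, and concluded that this free energy cannot be used to discuss metastability. Similar failures occur in ferroelectrics [2] and multiband superconductors [3,4].

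Two remedies are known. The first abandons the free energy of the trial Hamiltonian in favour of the Bogoliubov bound [1,4]. The second keeps it, but maximizes over the repulsive fields before minimizing over the attractive ones. This is the min–max principle of Bogolyubov Jr. [5]. It has since been established for general long-range models [6], in Hartree–Fock theory [7], and for nonlinear energies split into convex and concave parts [8].

All these works start from a given decoupling. We ask whether a better one could have fewer unstable directions, or none, and we answer by optimizing over all decouplings. The comparison of Hessians that we use is standard in the theory of generating families [9]. For the usual decoupling, the dependence of the stability criterion on the sign of the couplings is also noted in [10]. To our knowledge, the optimal counts in Theorems 1 and 3 and the obstruction in Theorem 2 are new.

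Our guiding example is that of [1]: $\mathcal H=J\sum_{\langle i,j\rangle}s_is_j$ on the square lattice, with $J>0$ and $k_B=1$. A cell containing one spin of each sublattice has observables $S=(s_a,s_b)$. Its interaction energy in a product state is

$$E(m)=4J\,m_am_b. \tag{1}$$

More generally, a cell is any finite classical or quantum system with a Hamiltonian $\mathcal H_0$ and observables $S=(S_1,\dots,S_n)$, where $1,S_1,\dots,S_n$ are linearly independent. For $T>0$ let

$$\psi(u)=T\ln\operatorname{Tr}e^{-(\mathcal H_0-u\cdot S)/T}.$$

Let $U\subset\mathbb R^n$ be the interior of the compact convex set $\bar U$ of possible expectation values of $S$. The matrix $D=\nabla^2\psi$ is positive definite, and $\nabla\psi$ is a diffeomorphism of $\mathbb R^n$ onto $U$ [11]. The Legendre transform $I$ of $\psi$ is finite on $\bar U$, and on $U$ it satisfies $\nabla I=(\nabla\psi)^{-1}$ and $\nabla^2I=D^{-1}$.

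The energy $E$ may be any smooth function on a neighbourhood of $\bar U$. We write $A(m)=\nabla^2E(m)$, which is constant for pair interactions. An eigenvector of $A(m)$ with positive eigenvalue is called a *repulsive mode*. We denote by $q$ the largest number of positive eigenvalues of $A(m)$ for $m\in U$. For (1), $q=1$.

We first recall the two routes compared in [1], and then turn to arbitrary trial Hamiltonians.

*Route 1: The variational free energy.* In an external field $h$, the Bogoliubov bound per cell is

$$F_h(m)=E(m)+I(m)-h\cdot m.$$

Its stationary points, which we call *solutions*, obey the self-consistency equation

$$m=\nabla\psi\big(h-\nabla E(m)\big). \tag{2}$$

Its minimum $f(h)$ over $\bar U$ is attained at a solution. Its local minima are the stable and metastable states.

*Route 2: Neglecting fluctuations.* Replacing $E$ by its tangent plane at $x$ gives a Hamiltonian with free energy

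$$\phi'_h(x)=E(x)-x\cdot\nabla E(x)-\psi\big(h-\nabla E(x)\big).$$

For (1), this is the function studied in [1]. Its gradient is $A(x)[\nabla\psi(h-\nabla E(x))-x]$. With many-body interactions it can therefore also have stationary points that are not solutions, at places where $A$ is singular.

*Route 3: An arbitrary trial Hamiltonian.* Consider any family

$$\mathcal H_\theta=\mathcal H_0+c(\theta)-g(\theta)\cdot S,$$

where $c$ and $g$ are smooth on a manifold $\Theta$ of finite dimension $d$. They may depend on $T$, but not on $h$, which is added to the trial Hamiltonian as it is to the true one. The free energy and the magnetization are

$$\Phi_h(\theta)=c(\theta)-\psi\big(h+g(\theta)\big),\qquad \mu_h(\theta)=\nabla\psi\big(h+g(\theta)\big).$$

Let $B=\partial g/\partial\theta$, an $n\times d$ matrix. We call the trial Hamiltonian *faithful* if, for every $h$:

(i) $\mu_h$ maps the stationary points of $\Phi_h$ bijectively onto the solutions of (2);

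(ii) at a stationary point, no vector $w\ne0$ satisfies both $Bw=0$ and $\nabla^2\Phi_h\,w=0$.

Condition (i) says that stationarity is equivalent to self-consistency. Condition (ii) excludes idle parameters, and holds automatically at a nondegenerate stationary point.

Define $\kappa(E)$ as the least $k$ for which there is a *continuous* field $P(m)$ of $k\times n$ matrices such that

$$P(m)^{\mathsf T}P(m)-A(m)\succ0\quad\text{for all }m\in U. \tag{3}$$

Here $\succ0$ means positive definite. Since $A$ is negative on $\ker P$, we have $q\le\kappa$. A large multiple of the identity shows that $\kappa\le n$. We write "ind" for the number of negative eigenvalues of a Hessian. A *chord* is a nonempty intersection of $U$ with a line.

**Theorem 1.**

(a) *Every faithful trial Hamiltonian has an integer $k$, its* defect, *such that at every solution and in every field*

$$\operatorname{ind}\Phi_h=\operatorname{ind}F_h+k. \tag{4}$$

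*The two Hessians have kernels of equal dimension, and the values of $\Phi_h$ and $F_h$ there differ by one fixed constant.*

(b) *A faithful trial Hamiltonian of defect $k$ yields a continuous $k\times n$ field $P$ on $U$ with $P^{\mathsf T}P-A\succeq0$. In particular, $k\ge q$.*

(c) *There is a faithful trial Hamiltonian of defect $\kappa(E)$, with $c$ and $g$ independent of $T$ and $\mathcal H_0$. If $\nabla E$ is constant on no chord, then none has a smaller defect.*

For the antiferromagnet (1), every faithful trial Hamiltonian therefore has a descending direction at every solution. For the exceptional energies in (c), part (b) still places the least defect between $\kappa(E-\varepsilon|m|^2)$ and $\kappa(E)$, for every $\varepsilon>0$.

*Route 3a: Counting the unstable directions.* We prove (a), (b) and the lower bound in (c). Put

$$G_m(\theta)=c(\theta)-g(\theta)\cdot m,\qquad K=\nabla^2_\theta G_m.$$

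In local coordinates, with $m=\mu_h(\theta)$,

$$\nabla\Phi_h=\nabla_\theta G_m,\qquad \nabla^2\Phi_h=K-B^{\mathsf T}DB. \tag{5}$$

Let $\theta$ be stationary for $G_m$, with $m\in U$, and choose $h=\nabla I(m)-g(\theta)$. Then $\mu_h(\theta)=m$ and $\theta$ is stationary for $\Phi_h$. By (i), $m$ solves (2), so $h=\nabla I(m)+\nabla E(m)$. All stationary points of $G_m$ thus belong to this one field, for which $m$ is a solution. Condition (i) is therefore equivalent to the following statement:

$$\text{for each }m\in U,\ G_m\text{ has exactly one stationary point }\vartheta(m),\ \text{and}\ g(\vartheta(m))=-\nabla E(m). \tag{6}$$

Next we show that $K$ is invertible at $\vartheta(m)$. By (ii) and (5), $\ker K\cap\ker B=0$. Hence the Jacobian $(K,-B^{\mathsf T})$ of the equations $\nabla_\theta G_m=0$ has rank $d$. Their zero set in $\Theta\times U$ is a manifold whose tangent vectors $(w,v)$ are given by $Kw=B^{\mathsf T}v$. Differentiating $g(\theta)=-\nabla E(m)$ along it gives $Bw=-Av$. If $Kw=0$, then $(w,0)$ is tangent, so $Bw=0$ and $w=0$.

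By the implicit function theorem and uniqueness, $\vartheta$ is smooth, with derivative $K^{-1}B^{\mathsf T}$. Consequently

$$A=-BK^{-1}B^{\mathsf T}. \tag{7}$$

Since $U$ is connected, $K$ has a constant number $k$ of negative eigenvalues.

At a solution, consider the symmetric matrix

$$\begin{pmatrix}K&-B^{\mathsf T}\\-B&D^{-1}\end{pmatrix}.$$

Eliminating the positive block $D^{-1}$ leaves $K-B^{\mathsf T}DB=\nabla^2\Phi_h$. Eliminating $K$ instead leaves $D^{-1}+A=\nabla^2F_h$, by (7). Sylvester's law of inertia gives (4) and the equality of the kernel dimensions.

The function $m\mapsto G_m(\vartheta(m))$ has gradient $-g=\nabla E$, so it equals $E$ up to a constant. At a solution, $\Phi_h=G_m(\vartheta(m))+I(m)-h\cdot m$. This proves (a).

For (b), give $\Theta$ a Riemannian metric. The negative and positive spectral subspaces of $K$ form two vector bundles over $U$. Both are trivial, because $U$ is contractible. We may therefore choose a continuous frame in which $K=\operatorname{diag}(-1_k,1_{d-k})$. Writing $B=(P^{\mathsf T},R^{\mathsf T})$ in this frame, (7) becomes

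$$A=P^{\mathsf T}P-R^{\mathsf T}R,$$

which proves (b).

Finally, suppose that $Pv=Rv=0$ at some $m$, with $v\neq0$. Then $B^{\mathsf T}v=0$, so $\vartheta(m)$ is stationary for $G_{m+tv}$ for every $t$. By (6), $\nabla E$ is constant on the chord through $m$ in the direction $v$. If no such chord exists, then

$$2P^{\mathsf T}P-A=P^{\mathsf T}P+R^{\mathsf T}R\succ0.$$

Thus $\sqrt2P$ satisfies (3), and $k\ge\kappa(E)$.

*Route 3b: An optimal trial Hamiltonian.* Let $P$ satisfy (3) with $k=\kappa(E)$. The inequality is strict, so we may replace $P$ by a smooth approximation. Take parameters $\theta=(x,y)\in U\times\mathbb R^k$ and set

$$G_m(x,y)=E(x)+\nabla E(x)\cdot(m-x)+y\cdot P(x)(m-x)-\tfrac12|y|^2. \tag{8}$$

This is affine in $m$, so it defines $c$ and $g=-\nabla E(x)-P(x)^{\mathsf T}y$. For $k=0$ it is route 2.

Introduce the matrix $Y_{ij}=\sum_\alpha y_\alpha\,\partial_iP_{\alpha j}(x)$. Let $\Theta$ be the set of $(x,y)$ at which

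$$v^{\mathsf T}\big(P^{\mathsf T}P-A-Y\big)v>0\quad\text{for all }v\ne0,$$

with $P$ and $A$ evaluated at $x$. This set is open and contains $U\times\{0\}$.

The stationarity equations for (8) are

$$y=P(m-x),\qquad (A+Y)(m-x)=P^{\mathsf T}y.$$

Together they give $(P^{\mathsf T}P-A-Y)(m-x)=0$. The only stationary point in $\Theta$ is therefore $(x,y)=(m,0)$, where $g=-\nabla E(m)$. This is (6). At that point

$$K=\begin{pmatrix}-A&-P^{\mathsf T}\\-P&-1_k\end{pmatrix}.$$

Eliminating the lower block leaves $P^{\mathsf T}P-A\succ0$. So $K$ is invertible, which gives (ii), and it has exactly $k$ negative eigenvalues. Theorem 1 is proved. ∎

For pair interactions, the least defect is exactly $q$, even when $A$ is singular. Take $E=\frac12m^{\mathsf T}Am$ and use the spectral decomposition to write $A=P^{\mathsf T}P-Q^{\mathsf T}Q$, where $P$ has $q$ rows. In the variables $x=Qm$ and $y=Pm$, route 2 reads

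$$\Phi_h(x,y)=\tfrac12|x|^2-\tfrac12|y|^2-\psi\big(h+Q^{\mathsf T}x-P^{\mathsf T}y\big). \tag{9}$$

It satisfies (6) with $K=\operatorname{diag}(1,-1_q)$, so it is faithful with defect $q$. By (b), this is optimal.

*Route 3c: A topological obstruction.* One might expect $\kappa=q$ in general. This is true if the $(q+1)$-th largest eigenvalue of $A$ is negative and never meets the $q$-th. The top $q$ eigenvectors then span a trivial bundle over $U$, and a suitably scaled frame provides the rows of $P$. Level crossings change the answer.

**Theorem 2.** *For every cell with $n\ge2$ there is a polynomial energy with $q=1$ for which every faithful trial Hamiltonian has defect at least $\lfloor n/2\rfloor$.*

We use the following criterion. Suppose that there are continuous maps $m(u)\in U$ and $v(u)\in\mathbb R^n$, defined on the unit sphere $\mathbb S^{r-1}\subset\mathbb R^r$, such that

$$m(-u)=m(u),\qquad v(-u)=-v(u),\qquad v(u)^{\mathsf T}A(m(u))\,v(u)>0. \tag{10}$$

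For $P$ as in Theorem 1(b), the map $u\mapsto P(m(u))v(u)\in\mathbb R^k$ is continuous, odd and nowhere zero. The Borsuk–Ulam theorem [12] says that such a map requires $k\ge r$.

The effect already appears in the three-state Potts model with two- and three-body interactions. Represent the spin by a cube root of unity, so that $U\subset\mathbb C$ is a triangle of inradius $1/2$. Let

$$E(m)=-\tfrac12J_2|m|^2-\tfrac16J_3\operatorname{Re}m^3,\qquad 0<J_2<J_3/2. \tag{11}$$

Then $v^{\mathsf T}Av=-J_2|v|^2-J_3\operatorname{Re}(mv^2)$. The eigenvalues are $-J_2\pm J_3|m|$, so $q=1$.

Choose $J_2/J_3<\rho<1/2$. For $|u|=1$, the maps $m(u)=-\rho\bar u^2$ and $v(u)=u$ satisfy (10) with $r=2$. The least defect is thus $2$. The repulsive mode reverses its sign when carried around the crossing at $m=0$, as an electronic state does around a conical intersection [13].

To prove Theorem 2, let $r=\lfloor n/2\rfloor$. By Whitney's theorem that a smooth $r$-manifold embeds in $\mathbb R^{2r}$ [14], we can embed the projective space $\mathbb{RP}^r=\mathbb S^r/\pm$ in $U$. Let $\pi$ be a smooth retraction of a tubular neighbourhood $O\subset U$ onto it.

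For $m\in O$, write $\pi(m)=\pm(u_0,\dots,u_r)$ and put $\tau(m)=u_0$. This smooth function is defined locally, up to sign. Let $Z$ be the embedded copy of $\mathbb{RP}^{r-1}$ given by $u_0=0$. On $Z$ we have $\tau=0$ and $\nabla\tau\ne0$.

Choose a smooth function $\chi$, compactly supported in $O$ and equal to $1$ near $Z$. Choose $C$ so that $C|\nabla\tau|^2\ge2$ on $Z$. We add to a concave energy a corrugation of the kind introduced by Nash [15]:

$$E(m)=-\tfrac12|m|^2-C\delta^2\chi(m)\cos\big(\tau(m)/\delta\big).$$

This is well defined because the cosine is even. As $\delta\to0$, uniformly on $\bar U$,

$$A=-1+C\chi\cos(\tau/\delta)\,\nabla\tau\,\nabla\tau^{\mathsf T}+O(\delta).$$

The middle term has rank at most one. For small $\delta$, the second largest eigenvalue of $A$ is therefore negative throughout $\bar U$.

On $Z$ we have exactly $A=-1+C\nabla\tau\nabla\tau^{\mathsf T}$. For $u\in\mathbb S^r$ with $u_0=0$, let $m(u)$ be its image in $Z$. Let $v(u)$ be $\nabla\tau$ at that point, for the branch of $\tau$ selected by $u$. Then $m$ is even, $v$ is odd, and

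$$v^{\mathsf T}Av=|v|^2\big(C|v|^2-1\big)>0.$$

This is (10). Both the eigenvalue bound and (10) are strict inequalities on compact sets. They persist when $E$ is replaced by a polynomial that is close enough in $C^2(\bar U)$. ∎

*Route 4: Min–max principles.* If only the equilibrium free energy is wanted, we can drop both smoothness and faithfulness. A *min–max scheme with $k$ maximized fields* consists of an arbitrary set $X$ and of trial Hamiltonians indexed by $(x,y)\in X\times\mathbb R^k$, with

$$g=g_x-P_x^{\mathsf T}y,\qquad c=c_x(y)\ \text{real-valued and concave in }y.$$

The scheme is *exact* at temperature $T$ if $f(h)=\inf_x\sup_y\Phi_h(x,y)$ for all $h$. The case $k=0$ covers minimization over any set of trial Hamiltonians.

**Theorem 3.** *A temperature-independent scheme with $k$ maximized fields that is exact at all temperatures exists if and only if the following holds. Through every point of $U$ passes an affine subspace of codimension at most $k$ on which, within $U$, the energy lies on or below its tangent plane at that point. For pair interactions, exactness at a single temperature already forces $k\ge q$.*

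We have $\psi(u)=\max_{m\in\bar U}[u\cdot m-I(m)]$. Sion's theorem [16] allows a supremum and a minimum to be exchanged for a function that is concave and continuous in one variable, and convex and lower semicontinuous on a compact convex set in the other. It gives

$$\sup_y\Phi_h(x,y)=\min_{m\in\bar U}\big[E_x(m)+I(m)-h\cdot m\big],\qquad E_x(m)=\sup_yG_m(x,y). \tag{12}$$

Suppose that the subspaces exist. Take $X=U$, and let $\ker P_x$ be the direction of the subspace through $x$. Use (8) with $P_x$ in place of $P(x)$ and without its last term. Then $E_x$ equals the tangent plane on the subspace and $+\infty$ off it. Hence $E_x\ge E$, with equality at $x$, and (12) shows that the scheme is exact.

Conversely, consider a scheme that is exact at $T$, with $k<n$. Let $O\subset U$ be an open set each point of which minimizes $F_h$ for some $h$. By (12), $E_x\ge E$ on $O$ for every $x$.

Let $m_0\in O$ be the unique minimizer of $F_{h_0}$, so that $f$ is differentiable at $h_0$ with gradient $-m_0$. Choose $x_j$ and $m_j$ with

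$$E_{x_j}(m_j)+I(m_j)-h_0\cdot m_j=f(h_0)+\varepsilon_j,\qquad\varepsilon_j\to0.$$

Exactness gives $f(h)\le f(h_0)+\varepsilon_j-(h-h_0)\cdot m_j$ for all $h$. It follows that $m_j\to m_0$, and then that $E_{x_j}(m_j)\to E(m_0)$.

Choose subspaces $V_j\subset\ker P_{x_j}$ of dimension $n-k$. The function $E_{x_j}$ is affine on $m_j+V_j$. For some $p_j\in V_j$ we therefore have

$$E(m_j+v)\le E_{x_j}(m_j)+p_j\cdot v\qquad(v\in V_j,\ m_j+v\in O).$$

Taking $v$ of small fixed length opposite to $p_j$ shows that the $p_j$ are bounded. Along a subsequence, $V_j\to V$ and $p_j\to p$. Then

$$E(m_0+v)\le E(m_0)+p\cdot v\qquad(v\in V,\ m_0+v\in O). \tag{13}$$

Equality holds at $v=0$, so the right side is the tangent plane on $m_0+V$.

At high temperature $D\preceq\mathrm{const}/T$, so $E+I$ is strictly convex. We may then take $O=U$ and any $m_0$, which proves the first assertion.

At a fixed temperature, almost every $h_0$ is both a point of differentiability of the concave function $f$ and, by Sard's theorem, a regular value of $\nabla(E+I)$. Its minimizer $m_0$ is then unique and nondegenerate. For $h$ near $h_0$, the minimizers of $F_h$ stay near $m_0$, where $\nabla(E+I)$ is a local diffeomorphism. A neighbourhood of $m_0$ can thus serve as $O$. By (13), $A(m_0)\preceq0$ on $V$. For constant $A$ this gives $k\ge q$. ∎

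For the antiferromagnet, the failure of plain minimization can be put in numbers. Suppose that $\inf_\theta\Phi_h$ lies within $\varepsilon$ of the free energy per cell for all $h=(h_a,h_b)$. The latter may be either the mean-field or the exact free energy.

Take $h=t\sigma$ with $\sigma\in\{\pm1\}^2$, and let $t\to\infty$. This gives $c-g\cdot\sigma\ge4J\sigma_a\sigma_b-\varepsilon$ for every $\theta$. Writing $c+\varepsilon=4J+z$, we obtain

$$|g_a+g_b|\le z,\qquad|g_a-g_b|\le8J+z.$$

At the corners of this rectangle, $|g_a|$ and $|g_b|$ are $4J$ and $4J+z$ in some order. The function $\ell(u)=T\ln[2\cosh(u/T)]$ is even and convex, with $|\ell'|<1$. Hence

$$\Phi_0=c-\ell(g_a)-\ell(g_b)\ge4J-\varepsilon-2\ell(4J).$$

Both free energies are at most $-2T\ln2$ at $h=0$. The error per spin therefore satisfies

$$\frac\varepsilon2\ge J-\frac T2\ln\cosh\frac{4J}T.$$

This exceeds $0.13J$ at all temperatures $T\ge4J$, and tends to $J$ as $T\to\infty$.

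*Route 4a: Free energy barriers.* For pair interactions, the landscape (9) also retains the barriers. The argument adapts Toland's duality for differences of convex functions [17]. Let $W_h(x)=\max_y\Phi_h(x,y)$. By (12),

$$W_h(x)=\min_mL(m,x),\qquad L(m,x)=F_h(m)+\tfrac12|x-Qm|^2.$$

The function $L$ is strictly convex in $x$. It is also strictly convex in $m$, being $I+\frac12|Pm|^2$ plus an affine term. Its minimizer in $x$ is $Qm$. Its minimizer in $m$ is the magnetization at the maximizing $y$. Both depend continuously on the other variable.

Moving along straight segments towards these minimizers retracts $\{L<t\}$ onto a copy of $\{F_h<t\}$, and also onto a copy of $\{W_h<t\}$. Thus $m\mapsto Qm$ is a homotopy equivalence between these two sublevel sets, for every $t$. In particular, the lowest level at which two solutions can be joined by a path is the same for $F_h$ and $W_h$. For (1), $W_h$ is the function $\phi'_h$ of [1], maximized over $m_a+m_b$ at fixed $m_a-m_b$.

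*Discussion.* The saddle point found in [1] is not an accident of neglecting fluctuations. A minimum principle valid at all temperatures and fields exists exactly when the energy is concave. The number of components of the order parameter plays no role: the scalar energy $E=Jm^2$ with $J>0$ already fails. Route 1 escapes the theorem because the term $\langle\mathcal H-\mathcal H_{\rm mf}\rangle_{\rm mf}$ makes $c$ depend on $h$. The symmetric ansatz $m_a=-m_b$ escapes it by giving up validity in a uniform field.

The spurious directions do not prevent a discussion of metastability. By (4), a nondegenerate solution is a local minimum of $F_h$ exactly when $\Phi_h$ has $k$ descending directions there, and spinodals occur at the same points for both functions.

Theorems 1 and 3 count different things. For the Potts energy (11), $E$ is quadratic along the three directions $v=ie^{2\pi ij/3}$, and the three second derivatives sum to $-3J_2$. One of them is negative, so one maximized field suffices for the equilibrium free energy. Two descending directions are needed if every solution is to appear exactly once as a stationary point.

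Two questions remain open. The optimal Hamiltonian (8) is defined on a neighbourhood of $y=0$, and we have shown that barriers are preserved only for pair interactions. Also, for energies whose second largest Hessian eigenvalue is everywhere negative, we have located the largest value of $\kappa$ only between $\lfloor n/2\rfloor$ and $n$.

---

[1] R. Agra, F. van Wijland and E. Trizac, Eur. J. Phys. **27**, 407 (2006); arXiv:cond-mat/0601125.

[2] M. A. Osipov and A. S. Shumovskii, Teor. Mat. Fiz. **46**, 125 (1981).

[3] N. H. Aase, C. S. Johnsen and A. Sudbø, Phys. Rev. B **108**, 024509 (2023).

[4] L. Fanfarillo, Y. Cao, C. Setty, S. Caprara and P. J. Hirschfeld, arXiv:2506.13556.

[5] N. N. Bogolyubov Jr., *A Method for Studying Model Hamiltonians* (Pergamon, Oxford, 1972).

[6] J.-B. Bru and W. de Siqueira Pedra, Mem. Amer. Math. Soc. **224**, no. 1052 (2013).

[7] V. Bach, E. H. Lieb and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994); E. Langmann and J. Lenells, arXiv:2506.16525.

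[8] J.-B. Bru, W. de Siqueira Pedra and A. O. Lopes, arXiv:2605.23576.

[9] L. Hörmander, Acta Math. **127**, 79 (1971).

[10] A. P. Polychronakos and K. Sfetsos, arXiv:2610.07157, Appendix D.

[11] E. H. Wichmann, J. Math. Phys. **4**, 884 (1963).

[12] J. Matoušek, *Using the Borsuk–Ulam Theorem* (Springer, Berlin, 2003).

[13] G. Herzberg and H. C. Longuet-Higgins, Discuss. Faraday Soc. **35**, 77 (1963).

[14] H. Whitney, Ann. Math. **45**, 220 (1944).

[15] J. Nash, Ann. Math. **60**, 383 (1954).

[16] M. Sion, Pacific J. Math. **8**, 171 (1958).

[17] J. F. Toland, J. Math. Anal. Appl. **66**, 399 (1978).
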